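\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ind}{{\bf 1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{On the limit laws for empty balls of a critical\\ super-Brownian motion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_t$ be the distance at time $t$ from the origin to the support of a critical
super-Brownian motion in $\R^d$ whose initial state is a Poisson point process of unit
intensity. Xiong and Zhang found the limit laws of $R_t/t$ for $d=1$, of $R_t/\sqrt t$
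for $d=2$ and of $R_t$ for $d\geq3$. We give one short proof for all dimensions. By
scaling, the three results describe a single monotone function near $0$ and near $\infty$.
We estimate this function by integrating the log-Laplace equation against two test
functions: the constant $1$ and the fourth power of a cutoff.
\end{abstract}

\section{Introduction and Main results}
\subsection{Introduction}

The subject of this note is the $d$-dimensional super-Brownian motion (SBM)
$\{X_t\}_{t\geq0}$ with branching mechanism $\psi(u)=u^2$. We begin with its definition,
which is all that we shall use about it.

Let $\{P_t\}_{t\geq0}$ be the heat semigroup with generator $\frac12\Delta$, and write
$\langle\mu,f\rangle:=\int f\,d\mu$. For a bounded continuous $f\geq0$ on $\R^d$, let $V_tf$
be the unique nonnegative solution of
\begin{equation}\label{mild}
V_tf+\int_0^tP_{t-s}\big[(V_sf)^2\big]\,ds=P_tf,\qquad t\geq0,
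\end{equation}
the integral form of $\partial_tv=\frac12\Delta v-v^2$, $v(0)=f$. Under $\PP_\mu$, the SBM is
the measure-valued Markov process with $X_0=\mu$ and
\begin{equation}\label{laplace}
\EE_\mu\big[e^{-\langle X_t,f\rangle}\big]=e^{-\langle\mu,V_tf\rangle};
\end{equation}
see \cite{Etheridge,LeGall}. The measure $\mu$ may be infinite: one splits it into finite
measures and adds independent processes, which preserves \eqref{laplace}. Let $\lambda$ be
the Lebesgue measure. The symbol $\PP$ without subscript means that $X_0$ is first sampled
as a Poisson random measure with intensity $\lambda$, and that the process then evolves under
$\PP_{X_0}$. Put $B(r):=\{x\in\R^d:|x|<r\}$, $\omega_d:=\lambda(B(1))$ and
$$R_t:=\sup\{r>0:X_t(B(r))=0\},\qquad\sup\emptyset:=0.$$

The empty ball problem is due to R\'ev\'esz \cite{Revesz}, who solved it for the critical
branching Wiener process on the line and formulated conjectures for $d\geq2$. Hu \cite{Hu}
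obtained the convergence in law for that model when $d\geq3$. For the SBM, the limit laws in
all dimensions were established by Xiong and Zhang \cite{XZ,ZX}. Branching random walks are
treated in \cite{XZbrw,Zhang}, and the introduction of \cite{Zhang} reports an extension to
SBMs with general branching mechanisms by Liu, Xiong and Zhang.

In \cite{XZ} each of the three cases has its own proof. The case $d=1$ follows Zhou
\cite{Zhou} and rests on the historical process and its modulus of continuity. The case $d=2$
combines that modulus with the Feynman--Kac formula. The case $d\geq3$ uses a hitting estimate
of Dawson, Iscoe and Perkins \cite[Lemma 3.2]{DIP} and a second moment computation. According
to its acknowledgements, the journal version \cite{ZX} was revised with the help of a further
result, \cite[Theorem 3.3(a)]{DIP}. (Our detailed comparison is with \cite{XZ}; we have not
seen the full text of \cite{ZX} or of the work of Liu, Xiong and Zhang.)

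The proof below needs none of these tools. The main difficulty is to control the mass that
reaches the ball from far away. We do this in all dimensions at once by completing a square;
see \eqref{square}. This suffices because the problem involves only the integral of the hitting
probability over the starting point, so no pointwise decay estimate is required. Moreover,
after scaling, the limit law for $d=1$ and the tail asymptotics for $d=2$ turn out to be the
same small-time statement.

Several ideas are borrowed. The comparison of the Poisson and Lebesgue initial states, the
scaling relation, and the monotonicity in time used for $d\geq3$ all appear in \cite{XZ}.
Testing a semilinear equation against a power of a cutoff is a classical device; see Baras and
Pierre \cite{BP} and, for its use in the theory of initial traces, Marcus and V\'eron
\cite{MV}. It is also classical that solutions of \eqref{mild} keep a positive mass when
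$d\geq3$; see Gmira and V\'eron \cite{GV} and Fino and Karch \cite{FK}. Our contribution is to
show that these elementary devices are enough for the whole result. All the estimates we need
are proved here.

\subsection{Main Results}

The following statements are Theorems 1.1--1.3 of \cite{XZ}. On the line, the radius grows
linearly.

\begin{theorem}\label{th1}
Let $d=1$ and $r>0$. Then
$$\lim_{t\to\infty}\PP\Big(\frac{R_t}{t}\geq r\Big)=e^{-2r}.$$
\end{theorem}

In the plane, it grows diffusively.

\begin{theorem}\label{th2}
Let $d=2$ and $r>0$. Then $A_2(r):=-\log\PP_\lambda(X_1(B(r))=0)$ lies in $(0,\infty)$, and
$$\lim_{t\to\infty}\PP\Big(\frac{R_t}{\sqrt t}\geq r\Big)=e^{-A_2(r)}.$$
Furthermore, $A_2(r)/(\pi r^2)\to1$ as $r\to\infty$.
\end{theorem}

In higher dimensions, $R_t$ itself converges in law.

\begin{theorem}\label{th3}
Let $d\geq3$. Then the limit
$$\kappa_d:=-\lim_{t\to\infty}\int_{\R^d}\log\PP_{\delta_x}(X_t(B(1))=0)\,dx$$
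exists in $(0,\infty)$, and for every $r>0$,
$$\lim_{t\to\infty}\PP(R_t\geq r)=e^{-\kappa_dr^{d-2}}.$$
\end{theorem}

\begin{remark}
The proofs give the same limits under $\PP_\lambda$: use \eqref{leb} in place of
\eqref{poi}.
\end{remark}

Section \ref{secpre} expresses the law of $R_t$ through one function $F$ and records the weak
form of \eqref{mild}. Section \ref{sec1} shows, in every dimension, that $F$ is finite and
that $tF(t)\to\omega_d$ as $t\downarrow0$. This gives Theorem \ref{th1} and, in Section
\ref{sec2}, Theorem \ref{th2}. Section \ref{sec3} obtains Theorem \ref{th3} by checking that
$F$ has a positive limit at infinity when $d\geq3$.

\section{Preliminaries}\label{secpre}

For $t,r>0$ and $x\in\R^d$, define
$$u_r(t,x):=-\log\PP_{\delta_x}(X_t(B(r))=0),\qquad
F(t):=\int_{\R^d}u_1(t,x)\,dx\in[0,\infty].$$
We approximate these quantities from below. The functions
$\phi_n(x):=\min\{1,n(1-|x|)^+\}$, $n\geq1$, increase to $\ind_{B(1)}$. For $t\geq0$, set
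$$v_n(t,x):=V_t(n\phi_n)(x),\qquad F_n(t):=\int_{\R^d}v_n(t,x)\,dx.$$
By \eqref{laplace} with $\mu=\delta_x$, the map $f\mapsto V_tf$ is monotone. By \eqref{mild},
we have $V_tf\leq P_tf$, and the solution with constant initial value $n$ is $n/(1+nt)$. Hence
\begin{equation}\label{apriori}
v_n(t,x)\leq\frac{n}{1+nt}\qquad\text{and}\qquad v_n(t,x)\leq nP_t\phi_n(x).
\end{equation}
In particular, $v_n\leq n$ and $F_n\leq n\omega_d$.

The first lemma reduces the three theorems to the study of $F$.

\begin{lemma}\label{reduce}
For all $t,r>0$, we have $F_n(t)\uparrow F(t)$ as $n\to\infty$, and
\begin{gather}
-\log\PP_\lambda(R_t\geq r)=r^{d-2}F(t/r^2),\label{leb}\\
e^{-1/t}\,r^{d-2}F(t/r^2)\leq-\log\PP(R_t\geq r)\leq r^{d-2}F(t/r^2).\label{poi}
\end{gather}
\end{lemma}

\begin{proof}
Since $B(r)$ is the increasing union of the smaller concentric balls,
$\{R_t\geq r\}=\{X_t(B(r))=0\}$. The functions $f_n(x):=r^{-2}n\phi_n(x/r)$ vanish off $B(r)$
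and increase to $\infty$ on $B(r)$, so $e^{-\langle X_t,f_n\rangle}$ decreases to the indicator
of this event. Letting $n\to\infty$ in \eqref{laplace}, first for $\delta_x$ and then for a
general $\mu$, we get
\begin{equation}\label{void}
V_tf_n(x)\uparrow u_r(t,x),\qquad\PP_\mu(R_t\geq r)=e^{-\langle\mu,u_r(t,\cdot)\rangle}.
\end{equation}
The case $r=1$ gives $v_n\uparrow u_1$, and thus $F_n\uparrow F$. Brownian scaling and
uniqueness in \eqref{mild} show that $V_tf_n(x)=r^{-2}v_n(t/r^2,x/r)$. With \eqref{apriori},
this yields
$$u_r(t,x)=r^{-2}u_1(t/r^2,x/r)\leq\frac1t,\qquad
\int_{\R^d}u_r(t,x)\,dx=r^{d-2}F(t/r^2).$$
Now \eqref{leb} is \eqref{void} with $\mu=\lambda$. Averaging \eqref{void} over the Poisson
measure $\mu=X_0$ gives, by the exponential formula,
$$-\log\PP(R_t\geq r)=\int_{\R^d}\big(1-e^{-u_r(t,x)}\big)\,dx.$$
Since $e^{-1/t}z\leq1-e^{-z}\leq z$ for $0\leq z\leq1/t$, we obtain \eqref{poi}.
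\end{proof}

The second lemma is the usual weak form of \eqref{mild}. We include the proof because our test
functions do not vanish at infinity.

\begin{lemma}\label{weak}
Let $\zeta\in C^\infty(\R^d)$ be constant outside a compact set. Then, for $t\geq0$,
\begin{equation}\label{weakform}
\int_{\R^d}v_n(t,x)\zeta(x)\,dx=\int_{\R^d}n\phi_n\zeta\,dx
+\int_0^t\!\!\int_{\R^d}\Big(\tfrac12v_n\Delta\zeta-v_n^2\zeta\Big)\,dx\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Write $f:=n\phi_n$ and $v(s):=v_n(s,\cdot)$, and let $(\cdot,\cdot)$ denote the Lebesgue
integral of a product. The functions $v(s)$ are bounded in $L^1\cap L^\infty$, which justifies
each use of Fubini's theorem below. By \eqref{mild} and the symmetry of $P_s$, every bounded
measurable $h$ satisfies
\begin{equation}\label{dual}
(v(s),h)=(f,P_sh)-\int_0^s\big(v(q)^2,P_{s-q}h\big)\,dq.
\end{equation}
Take $h=\frac12\Delta\zeta$, for which $\int_0^tP_sh\,ds=P_t\zeta-\zeta$, and integrate over
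$s\in[0,t]$:
$$\int_0^t\big(v(s),\tfrac12\Delta\zeta\big)\,ds
=(f,P_t\zeta-\zeta)-\int_0^t\big(v(q)^2,P_{t-q}\zeta-\zeta\big)\,dq.$$
By \eqref{dual} with $h=\zeta$ and $s=t$, the right-hand side equals
$(v(t),\zeta)-(f,\zeta)+\int_0^t(v(q)^2,\zeta)\,dq$.
\end{proof}

The choice $\zeta=1$ shows that $F_n$ is absolutely continuous, with
$F_n'(t)=-\int v_n(t,x)^2\,dx$ for almost every $t$. So each $F_n$ is nonincreasing, and
therefore so is $F$. Moreover, if $b$ is a continuous function such that $v_n(s,x)\leq b(s)$
for all $s$ and $x$, then $F_n'\geq-bF_n$ almost everywhere, and hence
\begin{equation}\label{lower}
F(t)\geq F_n(t)\geq F_n(0)\exp\Big\{-\int_0^tb(s)\,ds\Big\},\qquad t>0.
\end{equation}
We shall apply \eqref{lower} twice, once with each bound in \eqref{apriori}.

\section{Proof of Theorem \ref{th1}}\label{sec1}

We start with the main estimate, which will serve for all three theorems.

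\begin{proposition}\label{small}
Let $d\geq1$. Then $\omega_d/t\leq F(t)<\infty$ for every $t>0$, and
$$\lim_{t\downarrow0}tF(t)=\omega_d.$$
\end{proposition}

\begin{proof}
\textbf{Step 1: lower bound.} By \eqref{apriori}, we may take $b(s)=n/(1+ns)$ in
\eqref{lower}. This gives
$$F(t)\geq\frac{n}{1+nt}\int_{\R^d}\phi_n\,dx\longrightarrow\frac{\omega_d}{t}
\qquad\text{as }n\to\infty.$$

\textbf{Step 2: upper bound.} Fix $a>1$ and a smooth function $\eta:\R^d\to[0,1]$ with
$\eta=0$ on $B(1)$ and $\eta=1$ off $B(a)$. Let $\zeta:=\eta^4$. Then
$$\tfrac12\Delta\zeta=\eta^2g,\qquad\text{where }g:=2\eta\Delta\eta+6|\nabla\eta|^2$$
is continuous with compact support. Completing the square, we find
\begin{equation}\label{square}
\tfrac12v_n\Delta\zeta-v_n^2\zeta=g\,(v_n\eta^2)-(v_n\eta^2)^2\leq\frac{g^2}{4}.
\end{equation}
Since $\phi_n\zeta=0$, Lemma \ref{weak} yields a bound that does not depend on $n$:
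$$\int_{|x|\geq a}v_n(t,x)\,dx\leq\int_{\R^d}v_n(t,x)\zeta(x)\,dx
\leq\frac t4\int_{\R^d}g^2\,dx.$$
On $B(a)$ we use $v_n(t,x)\leq1/t$, from \eqref{apriori}. Adding the two contributions and
letting $n\to\infty$, we arrive at
\begin{equation}\label{upper}
F(t)\leq\frac{\omega_da^d}{t}+\frac t4\int_{\R^d}g^2\,dx.
\end{equation}
Thus $F(t)<\infty$ and $\limsup_{t\downarrow0}tF(t)\leq\omega_da^d$. It remains to let
$a\downarrow1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th1}.} Let $d=1$ and put $s:=1/(r^2t)$. For the radius
$rt$, inequality \eqref{poi} reads
$$e^{-1/t}\,r\,sF(s)\leq-\log\PP(R_t\geq rt)\leq r\,sF(s).$$
As $t\to\infty$ we have $s\downarrow0$, so both bounds tend to $r\omega_1=2r$ by Proposition
\ref{small}.\qed

\section{Proof of Theorem \ref{th2}}\label{sec2}

In the plane, the diffusive scale keeps the argument of $F$ fixed, and no new estimate is
needed.

\medskip
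\noindent\textbf{Proof of Theorem \ref{th2}.} Let $d=2$. By \eqref{leb} with $t=1$, we have
$A_2(r)=F(r^{-2})$. Proposition \ref{small} then shows that $0<A_2(r)<\infty$ and that
$$\frac{A_2(r)}{r^2}=r^{-2}F(r^{-2})\longrightarrow\omega_2=\pi\qquad\text{as }r\to\infty.$$
For the radius $r\sqrt t$, inequality \eqref{poi} reads
$$e^{-1/t}A_2(r)\leq-\log\PP(R_t\geq r\sqrt t)\leq A_2(r).$$
Letting $t\to\infty$ finishes the proof.\qed

\section{Proof of Theorem \ref{th3}}\label{sec3}

We first establish the convergence, and then show that the limit is not degenerate.

\medskip
\noindent\textbf{Proof of Theorem \ref{th3}.} \textbf{Step 1.} The function $F$ is
nonincreasing by Section \ref{secpre} and finite by Proposition \ref{small}. Hence
$\kappa_d=\lim_{t\to\infty}F(t)$ exists and is finite. By \eqref{poi},
$$\lim_{t\to\infty}\PP(R_t\geq r)=e^{-\kappa_dr^{d-2}}\qquad\text{for every }r>0.$$

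\textbf{Step 2.} The heat kernel at time $s$ is at most $(2\pi s)^{-d/2}$, so
\eqref{apriori} gives
$$v_1(s,x)\leq P_s\phi_1(x)\leq b(s):=\min\{1,\omega_d(2\pi s)^{-d/2}\}.$$
Because $d\geq3$, the function $b$ is integrable on $(0,\infty)$. By \eqref{lower} with $n=1$,
$$\kappa_d\geq\exp\Big\{-\int_0^\infty b(s)\,ds\Big\}\int_{\R^d}\phi_1\,dx>0.$$
This proves the theorem.\qed

\end{document}
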